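\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{asump}{Assumption}
\renewcommand{\theasump}{H--\arabic{asump}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathsf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\He}{\mathrm{He}}
\newcommand{\ut}{\underline t}
\newcommand{\us}{\underline s}

\title{The classical Milstein scheme has order one for interacting particle systems with common noise and Lipschitz drift coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

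\begin{document}
\maketitle

\begin{abstract}
We prove that the classical Milstein scheme converges with strong order $1$, uniformly in the number of particles, for McKean--Vlasov particle systems with common noise and a drift that is only Lipschitz continuous. The noise may be degenerate. This order was previously known for a scheme that randomises the drift in time, state and measure, under an additional hypothesis on the diffusion coefficients. We remove that hypothesis and the randomisation in state and measure. Time has to be randomised only when the drift is rough in time. More generally, we determine the optimal rate as a function of the regularity of the coefficients and the integrability of the initial values. The main tool is a quadrature estimate for Lipschitz functions of a degenerate diffusion, with no logarithmic loss.

\medskip\noindent
\emph{MSC:} 65C30, 60H35, 65C35, 60H07.\\
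\emph{Keywords:} interacting particle systems, McKean--Vlasov equations, common noise, Milstein scheme, non-differentiable drift, degenerate noise.
\end{abstract}

\section{Introduction}

Fix $T>0$ and independent Wiener processes $W$ and $W^0$ of dimensions $m_1$ and $m_0$. We study the $\R^d$-valued McKean--Vlasov stochastic differential equation (SDE) with common noise
\begin{equation}\label{eq:mv}
d\bar X_t=b(t,\bar X_t,\mathcal L^1(\bar X_t))\,dt+\sigma_1(t,\bar X_t,\mathcal L^1(\bar X_t))\,dW_t+\sigma_0(t,\bar X_t,\mathcal L^1(\bar X_t))\,dW^0_t,
\end{equation}
where $\mathcal L^1(\bar X_t)$ is the conditional law of $\bar X_t$ given $W^0$. Such equations describe large populations in a shared random environment, for instance in mean-field games and control \cite{CD}. They are simulated in two steps.
\begin{itemize}
\item The conditional law is replaced by the empirical measure $\mu^{X_t}=\frac1N\sum_l\delta_{X^l_t}$ of the \emph{interacting particle system}
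\begin{equation}\label{eq:ips}
dX^k_t=b(t,X^k_t,\mu^{X_t})\,dt+\sigma_1(t,X^k_t,\mu^{X_t})\,dW^k_t+\sigma_0(t,X^k_t,\mu^{X_t})\,dW^0_t,\qquad k=1,\dots,N,
\end{equation}
where $W^1,\dots,W^N$ are independent copies of $W$, independent of $W^0$.
\item The system \eqref{eq:ips} is discretised with a time step $h$. The error bound must not depend on $N$.
\end{itemize}
Our subject is the second step, for drifts that are Lipschitz continuous but not differentiable.

Milstein schemes of order $1$ for \eqref{eq:ips} were developed in \cite{BRRS,KN,KNRS} for differentiable drifts. For standard SDEs, Kruse and Wu \cite{KW} dispensed with this differentiability by evaluating the drift at a random time and at an Euler prediction of the state at that time. Biswas, Kumar, Neelima, dos Reis and Reisinger \cite[Theorem 3.3]{BKNRR} extended the method to \eqref{eq:ips} by also randomising the measure, and obtained order $1$ uniformly in $N$. Their theorem is our starting point. Randomised schemes for standard SDEs with super-linear drift have since been analysed in \cite{Biswas,Wang}.

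Results without randomisation exploit the regularising effect of non-degenerate noise. For a standard SDE with bounded Lipschitz drift and a uniformly elliptic $C^3$ diffusion coefficient, Gerencs\'er, Lampl and Ling \cite{GLL} proved that the Milstein scheme has order $1-\varepsilon$; see \cite{BDG} for additive noise. The obstacle to order $1$ is the error of Riemann sums for $\int f(X_t)\,dt$ with $f$ Lipschitz. Under heat kernel bounds, Altmeyer \cite{Alt} bounds this error by $Ch\sqrt{\log(1/h)}$. The logarithm is absent for Brownian motion and for stationary reversible diffusions \cite{Alt,AC}. First-order bounds on the stationary bias of the Euler scheme for overdamped Langevin dynamics with $C^2$ potentials are also available; see \cite[Section 2.1]{XR}.

We show that neither randomisation of the state nor non-degeneracy is needed. To our knowledge this is new even for $N=1$. The contributions are the following.
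\begin{itemize}
\item The drift may be frozen at the current state and the current empirical measure. Under the hypotheses of \cite{BKNRR}, a random time argument suffices for order $1$. If the drift is Lipschitz in time, for example autonomous, the classical Milstein scheme itself has order $1$ (Theorem~\ref{thm:main}).
\item Assumption H--5 of \cite{BKNRR}, that the products $\partial_x\sigma\,\sigma$ and $\partial_\mu\sigma\,\sigma$ are Lipschitz continuous, is removed. It fails already for $\sigma(x)=2x+\sin x$.
\item We obtain the rate for the whole range of H\"older exponents and moment conditions, and prove that it is optimal throughout (Theorem~\ref{thm:lower}). In particular, the hypothesis that the diffusion coefficients have Lipschitz derivatives cannot be relaxed on the H\"older scale without losing order $1$.
\item Riemann sums of Lipschitz functions of \eqref{eq:ips} have error $O(h)$, uniformly in $N$, when the coefficients are merely Lipschitz (Theorem~\ref{thm:quad}).
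\end{itemize}
We do not treat super-linear drifts, and we do not improve the rate of propagation of chaos.

\subsection*{Organization}
Section~\ref{sec:prelim} describes the particle system. Section~\ref{sec:main} gives the scheme and the results. Moment bounds are in Section~\ref{sec:moments}, the proofs of the theorems are in Section~\ref{sec:proof}, and the appendix contains four martingale inequalities.

\subsection{Notations}
We write $|\cdot|$ for Euclidean and Frobenius norms, $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and $\cW_2$ for the Wasserstein metric on $\mathcal P_2(\R^d)$. The Lions derivative is $\partial_\mu$. For $x=(x^1,\dots,x^N)\in\X:=(\R^d)^N$ set
\[
\mu^x=\frac1N\sum_{l}\delta_{x^l},\qquad w^k_l=\frac1N+1_{\{l=k\}},\qquad |x|_k^2=\sum_lw^k_l|x^l|^2,\qquad \Lambda_k(x)=1+|x|_k .
\]
Each $|\cdot|_k$ is a Hilbert norm on $\X$, with dual norm $|\cdot|_{k*}$. The symbol $\nabla$ denotes the derivative in $x\in\X$. Constants $C$ depend only on $d,m_0,m_1,T,L$ and the exponents involved, and never on $N$ or the time grid.

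\section{McKean--Vlasov Equations and the Interacting Particle Systems}\label{sec:prelim}

Let $b$ and $\sigma:=(\sigma_0,\sigma_1)$ be Borel functions on $[0,T]\times\R^d\times\mathcal P_2(\R^d)$, and let $L>0$.

\begin{asump}\label{H1}
$X_0$ is independent of the Wiener processes, and $\max_k\|X_0^k\|_{\bar p}\le L$ for some $\bar p\ge2$.
\end{asump}

\begin{asump}\label{H2}
For all arguments, $|b(t,0,\delta_0)|+|\sigma(t,0,\delta_0)|\le L$ and
\[
|b(t,x,\mu)-b(t,x',\mu')|+|\sigma(t,x,\mu)-\sigma(t,x',\mu')|\le L\{|x-x'|+\cW_2(\mu,\mu')\}.
\]
\end{asump}

\begin{asump}\label{H3}
There are $\gamma\in[0,1]$ and $\nu\in(0,1]$ such that, for all arguments,
\begin{align*}
|b(t,x,\mu)-b(t',x,\mu)|&\le L\{1+|x|+\cW_2(\mu,\delta_0)\}|t-t'|^\gamma,\\
|\sigma(t,x,\mu)-\sigma(t',x,\mu)|&\le L\{1+|x|+\cW_2(\mu,\delta_0)\}|t-t'|^\nu .
\end{align*}
\end{asump}

We regard \eqref{eq:ips} as one equation in $\X$. Put $B^k(t,x)=b(t,x^k,\mu^x)$, $S^k(t,x)=\sigma(t,x^k,\mu^x)$ and $\Theta^k=(B^k,S^k)$. Label the scalar components of $W^0,\dots,W^N$ by an index $\alpha$. Call $\alpha$ \emph{common} if $W^\alpha$ is a component of $W^0$, and say that $\alpha$ \emph{belongs to $k$} if $W^\alpha$ is a component of $W^k$, $k\ge1$. Then
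\begin{equation}\label{eq:sys}
dX_t=B(t,X_t)\,dt+\sum_\alpha\Sigma_\alpha(t,X_t)\,dW^\alpha_t .
\end{equation}
Here the $l$-th block of $\Sigma_\alpha$ is the corresponding column of $S^l$ if $\alpha$ is common or belongs to $l$, and is zero otherwise. By \ref{H2}, with $L_1=2L$,
\begin{equation}\label{eq:lip}
|\Theta^k(t,x)-\Theta^k(t,y)|\le L_1|x-y|_k,\qquad |\Theta^k(t,0)|\le L_1,\qquad k=1,\dots,N.
\end{equation}
Since $\sum_lw^k_l|z|_l^2\le3|z|_k^2$, it follows that for every $k$
\begin{equation}\label{eq:hilb}
|B(t,x)-B(t,y)|_k^2+\sum_\alpha|\Sigma_\alpha(t,x)-\Sigma_\alpha(t,y)|_k^2\le3L_1^2|x-y|_k^2 .
\end{equation}
In particular \eqref{eq:sys} has a unique strong solution. We shall also consider systems \eqref{eq:sys} built from arbitrary functions $\Theta^k$ satisfying \eqref{eq:lip}.

The following result is \cite[Proposition 2.5]{BKNRR}; see also \cite[Vol.~II, Theorem 2.12]{CD}.

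\begin{prop}[Propagation of Chaos]\label{prop:poc}
Let \ref{H1}--\ref{H3} hold with $\bar p>4$, $\gamma\ge1/2$ and $\nu=1$, and let the $X^k_0$ be i.i.d. Let $\bar X^k$ solve \eqref{eq:mv} with data $(X_0^k,W^k,W^0)$. Then
\[
\max_k\big\|\sup_{t\le T}|\bar X^k_t-X^k_t|\big\|_2\le C\varepsilon_N,
\]
where $\varepsilon_N$ equals $N^{-1/4}$ if $d<4$, $N^{-1/4}\sqrt{\log(1+N)}$ if $d=4$, and $N^{-1/d}$ if $d>4$.
\end{prop}

\section{Main Result}\label{sec:main}

\subsection{The Scheme}
Take any grid $0=t_0<\dots<t_n=T$, with steps $h_j=t_j-t_{j-1}$ and $h=\max_jh_j\le1$. For $t\in[t_{j-1},t_j)$ let $\ut=t_{j-1}$, and define the time node $\xi_t$ in one of two ways:
\[
\text{(D)}\quad \xi_t=t_{j-1},\qquad\qquad\text{(R)}\quad \xi_t=t_{j-1}+\eta_jh_j .
\]
The $\eta_j$ are i.i.d.\ uniform on $[0,1]$ and independent of $X_0$ and the Wiener processes. We include them in the initial $\sigma$-field.

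Suppose that $\sigma$ is continuously differentiable in $(x,\mu)$. By \cite[Vol.~I, Proposition 5.35]{CD},
\begin{equation}\label{eq:chain}
\nabla S^k(t,x)z=\partial_x\sigma(t,x^k,\mu^x)z^k+\frac1N\sum_l\partial_\mu\sigma(t,x^k,\mu^x,x^l)z^l .
\end{equation}
The Milstein scheme, interpolated continuously, is
\begin{equation}\label{eq:scheme}
Y_t=X_0+\int_0^tB(\xi_s,Y_{\us})\,ds+\sum_\alpha\int_0^t\tilde\Sigma_\alpha(s)\,dW^\alpha_s,
\end{equation}
where
\[
\tilde\Sigma_\alpha(s)=\Sigma_\alpha(\us,Y_{\us})+\nabla\Sigma_\alpha(\us,Y_{\us})Z_s,\qquad Z_s=\sum_{\alpha}\Sigma_{\alpha}(\us,Y_{\us})(W^{\alpha}_s-W^{\alpha}_{\us}).
\]
With (D) this is the classical Milstein scheme. With (R) it is the scheme of \cite{BKNRR} with the predictor stage deleted.

\subsubsection{Practical Implementation}
A step of \eqref{eq:scheme} uses one drift evaluation per particle instead of the two in \cite{BKNRR}. It needs no Brownian values between grid points, so these no longer have to be sampled jointly with the iterated integrals. The iterated integrals themselves are those of \cite{BKNRR}. When $\sigma$ does not depend on $(x,\mu)$ they disappear, and \eqref{eq:scheme} is the Euler--Maruyama scheme.

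\subsection{The Main Convergence Result and Its Assumptions}

\begin{asump}\label{H4}
The map $\sigma$ is continuously differentiable in $(x,\mu)$, and there is $\beta\in(0,1]$ such that, for all arguments,
\begin{align*}
|\partial_x\sigma(t,x,\mu)-\partial_x\sigma(t,x',\mu')|&\le L\{|x-x'|+\cW_2(\mu,\mu')\}^\beta,\\
|\partial_\mu\sigma(t,x,\mu,y)-\partial_\mu\sigma(t,x',\mu',y')|&\le L\{|x-x'|+|y-y'|+\cW_2(\mu,\mu')\}^\beta .
\end{align*}
\end{asump}

\begin{theorem}\label{thm:main}
Let \ref{H1}--\ref{H4} hold and let $2\le q\le\bar p$. Put $\gamma^*=\gamma$ in case {\rm(D)} and $\gamma^*=\gamma+\frac12$ in case {\rm(R)}. Then
\[
\max_{i}\big\|\sup_{t\le T}|X^i_t-Y^i_t|\big\|_q\le Ch^\kappa,\qquad \kappa=\min\Big\{\frac{1+\beta}2,\ \nu,\ \frac{\bar p}{2q},\ \gamma^*\Big\}.
\]
In particular, if $\beta=\nu=1$ and $\bar p\ge2q$, the order is $1$ for {\rm(D)} with $\gamma=1$ and for {\rm(R)} with $\gamma=1/2$.
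\end{theorem}

The hypotheses of \cite[Theorem 3.3]{BKNRR} are the case $\beta=\nu=1$, $\gamma=1/2$, $\bar p=2q$, together with their H--5. Proposition~\ref{prop:poc} and the triangle inequality give the error for \eqref{eq:mv}.

\begin{cor}
In the setting of Proposition~\ref{prop:poc}, let \ref{H4} hold with $\beta=1$. Use {\rm(R)}, or use {\rm(D)} if $\gamma=1$. Then $\max_i\|\sup_{t\le T}|\bar X^i_t-Y^i_t|\|_2\le C(h+\varepsilon_N)$.
\end{cor}

Theorem~\ref{thm:main} rests on the next estimate, which requires no differentiability of the coefficients and no time regularity of $b$ or $f$.

\begin{theorem}\label{thm:quad}
Let \ref{H1}, \ref{H2} and the second inequality in \ref{H3} hold, and let $2\le q\le\bar p$. Let $f$ be a real Borel function with $|f(t,x,\mu)-f(t,x',\mu')|\le|x-x'|+\cW_2(\mu,\mu')$. Then
\[
\max_i\Big\|\sup_{t\le T}\Big|\int_0^t\big(f(s,X^i_s,\mu^{X_s})-f(s,X^i_{\us},\mu^{X_{\us}})\big)\,ds\Big|\Big\|_q\le Ch^\nu .
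\]
\end{theorem}

No method that uses the same information has a better worst-case rate than $\kappa$. For the term $\gamma^*$ this is classical. If $\sigma=0$ and $b=b(t)$, the task is to integrate a $\gamma$-H\"older function from $n$ values. The minimal error then has order $n^{-\gamma}$ for deterministic nodes and $n^{-\gamma-1/2}$ for random nodes \cite{Novak}. The other three terms are covered by the following theorem.

\begin{theorem}\label{thm:lower}
Let $T=N=1$, $d=3$, $m_1=2$, $b=0$ and $\sigma_0=0$. Fix $\beta,\nu\in(0,1]$ and $2\le q\le\bar p$. There is $c>0$ such that, for each $n$, one can find $\sigma_1$ and $X_0$ satisfying \ref{H1}--\ref{H4}, with an absolute constant $L$, for which
\[
\|X_1-\hat X\|_q\ge c\,n^{-\min\{(1+\beta)/2,\ \nu,\ \bar p/(2q)\}} .
\]
Here $\hat X$ is any function of $X_0$, of independent auxiliary randomness, and of the Brownian increments and double It\^o integrals over the steps of a deterministic grid with $n$ steps.
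\end{theorem}

\section{Moment Bounds}\label{sec:moments}

\begin{lem}\label{lem:std}
Assume \eqref{eq:lip}. For $q\ge2$, every $k$ and $0\le t-s\le T\vee1$,
\begin{equation}\label{eq:incr}
\big\|\sup_{u\in[s,t]}|X_u-X_s|_k\big\|_q\le C\sqrt{t-s}\,\|\Lambda_k(X_s)\|_q .
\end{equation}
Suppose also that the coefficients are $C^1$ in $x$, that $\Gamma$ is continuous and adapted, and that
\begin{equation}\label{eq:lin}
V_t=\Gamma_t+\int_s^t\nabla B(u,X_u)V_u\,du+\sum_\alpha\int_s^t\nabla\Sigma_\alpha(u,X_u)V_u\,dW^\alpha_u .
\end{equation}
Then
\begin{equation}\label{eq:linest}
\big\|\sup_{u\in[s,t]}|V_u-\Gamma_u|_k\big\|_q\le C\sqrt{t-s}\,\sup_{u\in[s,t]}\big\||\Gamma_u|_k\big\|_q .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:lip} and \eqref{eq:hilb}, the Lipschitz and growth constants of the equations in the Hilbert space $(\X,|\cdot|_k)$ do not depend on $N$. Neither do the constants in the Burkholder--Davis--Gundy (BDG) inequality in a Hilbert space. Both bounds therefore follow from BDG and Gr\"onwall's lemma.
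\end{proof}

\begin{lem}\label{lem:Y}
Under \ref{H1}, \ref{H2} and \ref{H4}, for all $k$ and $t\le T$,
\[
\big\|\sup_{s\le T}|Y_s|_k\big\|_{\bar p}\le C,\qquad \big\||Z_t|_k\big\|_{\bar p}\le C\sqrt h,\qquad \big\||Y_t-Y_{\ut}-Z_t|_k\big\|_{\bar p}\le Ch .
\]
\end{lem}

\begin{proof}
Let $m(t)=\|\sup_{s\le t}\Lambda_k(Y_s)\|_{\bar p}$, which is finite by induction over the steps. BDG gives $\||Z_t|_k\|_{\bar p}\le C\sqrt h\,m(t)$, and \eqref{eq:hilb} gives $\sum_\alpha|\nabla\Sigma_\alpha z|_k^2\le C|z|_k^2$. Hence $m(t)^2\le C+C\int_0^tm(s)^2ds$, and the first two bounds follow. For the third, apply BDG to
\[
Y_t-Y_{\ut}-Z_t=(t-\ut)B(\xi_t,Y_{\ut})+\sum_\alpha\int_{\ut}^t\nabla\Sigma_\alpha(\ut,Y_{\ut})Z_s\,dW^\alpha_s.\qedhere
\]
\end{proof}

\section{Proof of Main Result}\label{sec:proof}

It\^o's formula expresses the quadrature error through second derivatives of a function whose gradient is $O(h)$. Proposition~\ref{prop:key} bounds the resulting integral by the gradient alone. For Brownian motion and elliptic diffusions, bounds of this type come from time reversal \cite{LZ,FPS,BR}. We argue instead as follows.

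A rescaling of time controls conditional means (Lemma~\ref{lem:time}); this is an old way of estimating time derivatives, see for instance \cite{BC}. The resulting bound contributes equally on every dyadic time scale, so summing it directly would lose a logarithm. We therefore isolate the critical part, one scalar noise at a time, as a double It\^o integral (Lemmas~\ref{lem:mall} and~\ref{lem:herm}) and estimate it with Hardy's inequality. The remainder is summed over scales in the manner of L\^e's stochastic sewing lemma \cite{Le}.

\subsection{Quantities of Interest and Norms}

Call a system \eqref{eq:sys} \emph{regular} if its coefficients are defined on $\R\times\X$, are smooth and bounded together with all their derivatives, and satisfy \eqref{eq:lip} and
\[
|\partial_tS^k(t,x)|\le M\Lambda_k(x),\qquad k=1,\dots,N,
\]
for some $M\ge1$. Call a real Borel function $F_r(x)$ on $\R\times\X$ \emph{$i$-admissible} if $F_r\in C^2(\X)$ for each $r$, $\nabla^2F$ is bounded, and $|\nabla F|_{i*}\le1$. Put
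\[
\cA_rF(x)=\frac12\sum_\alpha\nabla^2F(x)\big(\Sigma_\alpha(r,x),\Sigma_\alpha(r,x)\big).
\]
Constants $C$ may depend on $L_1$, but not on $M$ or on the bounds for the other derivatives.

\begin{prop}\label{prop:key}
For a regular system, an $i$-admissible $F$ and $q\ge2$,
\[
\Big\|\sup_{t\le T}\Big|\int_0^t\cA_rF_r(X_r)\,dr\Big|\Big\|_q\le CM\|\Lambda_i(X_0)\|_q .
\]
\end{prop}

Fix $T_0\in(0,1]$, to be chosen later; no constant $C$ depends on it before that choice is made. With $X^{s,x}$ the solution started from $x$ at time $s$, define
\[
K=\sup_{s,x,k}\ \frac1{\Lambda_k(x)}\Big\|\sup_{t\in[s,s+T_0]}\Big|\int_s^t\big(\cA_rB^k(r,\cdot)\big)(X^{s,x}_r)\,dr\Big|\Big\|_2 .
\]
This is finite because the system is regular. Regularity and the value of $K$ are invariant under time shifts.

Until the last step of the proof of Proposition~\ref{prop:key}, let $X_0=x$ be deterministic, let $(\cF_t)$ be the Brownian filtration, and let $0<r\le T_0$. We write
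\[
p=\tfrac32\quad(\text{so that }\tfrac1p=\tfrac12+\tfrac16),\qquad \Lambda=\Lambda_i(x),\qquad w_l=w^i_l,
\]
\[
\theta_r=\cA_rF_r(X_r),\qquad \Phi=F_r(X_r),\qquad y^\alpha_v=\nabla F_r(X_r)\Sigma_\alpha(v,X_v).
\]
Let $\E_v$ be conditional expectation given $\cF_v$. Let $\E^\alpha_v$ be conditional expectation given $\mathcal G^\alpha_v$, the $\sigma$-field generated by $W^\alpha$ up to time $v$ and by the whole paths of all the other scalar noises. Define Hermite polynomials by $e^{\lambda z-\lambda^2t/2}=\sum_n\lambda^n\He_n(z,t)/n!$, and put
\[
H^\alpha_n(v)=(r-v)^{-n}\,\He_n(W^\alpha_r-W^\alpha_v,\,r-v),\qquad v<r.
\]
This variable is independent of $\mathcal G^\alpha_v$, and $\|H_n^\alpha(v)\|_q=C_{n,q}(r-v)^{-n/2}$.

If $\alpha$ belongs to $k$, let $P_\alpha$ be the projection of $\X$ onto the $k$-th block, and let $c_\alpha=\sqrt{w_k}\,\Lambda_k(x)$. If $\alpha$ is common, let $P_\alpha$ be the identity and $c_\alpha=\Lambda$. Put $g_\alpha(r)=|\nabla F_r(X_r)P_\alpha|_{i*}$. Then
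\begin{equation}\label{eq:sums}
\sum_\alpha c_\alpha^2\le C\Lambda^2,\qquad \sum_\alpha g_\alpha(r)^2\le m_0+m_1,\qquad\text{and hence}\qquad\sum_\alpha c_\alpha\|g_\alpha(r)\|_2\le C\Lambda .
\end{equation}
Moreover $P_\alpha\Sigma_\alpha=\Sigma_\alpha$, and \eqref{eq:incr} gives, for $0\le s\le t\le1$,
\begin{equation}\label{eq:sig}
\big\|\sup_{u\le1}|\Sigma_\alpha(u,X_u)|_i\big\|_6\le Cc_\alpha,\qquad \big\||\Sigma_\alpha(t,X_t)-\Sigma_\alpha(s,X_s)|_i\big\|_6\le CMc_\alpha\sqrt{t-s}.
\end{equation}

\subsection{Rescaling Time}

\begin{lem}\label{lem:time}
For $0\le v<r$,
\[
\Big|\E_v\theta_r-\frac12\sum_\alpha\E_v\big[y^\alpha_vH^\alpha_1(v)\big]\Big|\le C(M+K)\Lambda_i(X_v).
\]
\end{lem}

\begin{proof}
By the Markov property and a time shift we may take $v=0$. For $\lambda$ near $1$, let
\[
dX^\lambda_t=\lambda B(\lambda t,X^\lambda_t)\,dt+\sqrt\lambda\sum_\alpha\Sigma_\alpha(\lambda t,X^\lambda_t)\,dW^\alpha_t,\qquad X^\lambda_0=x.
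\]
By Brownian scaling, $\E F_r(X_{\lambda r})=\E F_r(X^\lambda_r)$. Differentiate at $\lambda=1$, using It\^o's formula on the left, to get
\begin{equation}\label{eq:scale}
r\,\E\big[\theta_r+\nabla F_r(X_r)B(r,X_r)\big]=\E\big[\nabla F_r(X_r)V_r\big].
\end{equation}
Here $V=\partial_\lambda X^\lambda|_{\lambda=1}$ solves \eqref{eq:lin} with $s=0$ and
\[
\Gamma_t=\int_0^t(B+u\,\partial_tB)\,du+\sum_\alpha\int_0^t\big(\tfrac12\Sigma_\alpha+u\,\partial_t\Sigma_\alpha\big)\,dW^\alpha_u ,
\]
all integrands being evaluated at $(u,X_u)$. We have no uniform bound on $\partial_tB$. However, by It\^o's formula the first integral equals
\[
tB(t,X_t)-\int_0^tu\,(\nabla B\,B+\cA_uB)\,du-\sum_\alpha\int_0^tu\,\nabla B\,\Sigma_\alpha\,dW^\alpha_u .
\]
Integration by parts and the definition of $K$ give $\|\int_0^tu\,\cA_uB^k\,du\|_2\le2tK\Lambda_k(x)$. Also $\sum_kw_k\Lambda_k(x)^2\le C\Lambda^2$. Estimating the other terms by \eqref{eq:hilb}, \eqref{eq:incr} and \eqref{eq:sig}, we obtain
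\[
\sup_{t\le r}\Big\|\Big|\Gamma_t-\frac12\sum_\alpha\Sigma_\alpha(0,x)W^\alpha_t\Big|_i\Big\|_2\le C(M+K)\Lambda\,r .
\]
In particular $\sup_{t\le r}\||\Gamma_t|_i\|_2\le C(M+K)\Lambda\sqrt r$, so \eqref{eq:linest} yields $\||V_r-\Gamma_r|_i\|_2\le C(M+K)\Lambda r$. Insert these bounds into \eqref{eq:scale} and divide by $r$. Since $H_1^\alpha(0)=W^\alpha_r/r$ and $\E|\nabla F_r(X_r)B(r,X_r)|\le C\Lambda$, the claim follows.
\end{proof}

\subsection{Expansion in One Scalar Noise}

Let $D^\alpha$ be the Malliavin derivative with respect to $W^\alpha$. By \cite[Section 2.2]{Nualart}, $D^\alpha_u\Phi=\nabla F_r(X_r)V_{u,r}$ for $u\le r$, where $t\mapsto V_{u,t}$ solves \eqref{eq:lin} from time $u$ with the constant $\Gamma=\Sigma_\alpha(u,X_u)$. We use a jointly continuous version of $V$. The next lemma shows that $D_u^\alpha\Phi$ is nearly constant for $u$ close to $r$, with errors that are summable over all the noises.

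\begin{lem}\label{lem:mall}
For $0\le s<r$, let $\cR^\alpha(s)=\big(\int_s^r(|D^\alpha_u\Phi-y^\alpha_u|^2+|y^\alpha_u-y^\alpha_s|^2)\,du\big)^{1/2}$. Then
\[
\sum_\alpha\|\cR^\alpha(s)\|_p\le CM\Lambda\,(r-s).
\]
\end{lem}

\begin{proof}
Put $\Delta=r-s$ and $e_{u,t}=V_{u,t}-P_\alpha V_{u,t}$. Then
\[
|D^\alpha_u\Phi-y^\alpha_u|+|y^\alpha_u-y^\alpha_s|\le g_\alpha(r)\Big\{|P_\alpha(V_{u,r}-V_{u,u})|_i+|\Sigma_\alpha(u,X_u)-\Sigma_\alpha(s,X_s)|_i\Big\}+|e_{u,r}|_i .
\]
The expression in braces has $L^6$ norm at most $CMc_\alpha\sqrt\Delta$. This follows from \eqref{eq:sig} and \eqref{eq:linest}, the latter applied in the norm $|\cdot|_k$ if $\alpha$ belongs to $k$ and in $|\cdot|_i$ if $\alpha$ is common. By the H\"older and Minkowski inequalities and \eqref{eq:sums}, the first term on the right therefore contributes at most $CM\Lambda\Delta$ to $\sum_\alpha\|\cR^\alpha(s)\|_p$.

If $\alpha$ is common, then $e=0$. Suppose that $\alpha$ belongs to $k$, and set
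\[
a_k(t)^2=\sum_{l\ne k}w_l\,|\partial_{x^k}\Theta^l(t,X_t)|^2 .
\]
Applying \eqref{eq:lip} in directions $z$ with $z^l=0$ shows that $\sum_{k\ne l}|\partial_{x^k}\Theta^l|^2\le C/N$ for each $l$. Since $\sum_lw_l=2$,
\begin{equation}\label{eq:ak}
\sum_ka_k(t)^2\le C/N .
\end{equation}
We have $e_{u,u}=0$. By It\^o's formula and \eqref{eq:hilb}, the drift of $t\mapsto|e_{u,t}|_i^2$ is at most $C(|e_{u,t}|_i^2+a_k(t)^2|V^k_{u,t}|^2)$. Introduce
\[
\mathcal E_t=\int_s^t|e_{u,t}|_i^2\,du,\qquad \Xi_t=\Delta\,\Lambda_k(x)^2+\int_s^t\sup_{t'\in[u,t]}|V^k_{u,t'}|^2\,du .
\]
The process $\Xi$ is continuous, adapted and non-decreasing, and $\|\Xi_r\|_3\le C\Delta\Lambda_k(x)^2$ by \eqref{eq:linest}. Apply the product rule to $|e_{u,t}|_i^2/\Xi_t$ and discard the non-positive term coming from $d(1/\Xi_t)$. Take expectations and integrate over $u$, using $\int_s^t|V^k_{u,t}|^2du\le\Xi_t$. This gives
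\[
\E[\mathcal E_t/\Xi_t]\le C\int_s^t\big(\E[\mathcal E_{t'}/\Xi_{t'}]+\E a_k(t')^2\big)\,dt' .
\]
By the inequalities of Gr\"onwall and H\"older,
\[
\|\mathcal E_r^{1/2}\|_p\le\|\Xi_r^{1/2}\|_6\,\big(\E[\mathcal E_r/\Xi_r]\big)^{1/2}\le C\sqrt\Delta\,\Lambda_k(x)\Big(\int_s^r\E a_k(t)^2\,dt\Big)^{1/2}.
\]
Finally, $\sum_k\Lambda_k(x)^2\le CN\Lambda^2$. By \eqref{eq:ak} and the Cauchy--Schwarz inequality, the sum of the last bound over $k$ is at most $C\Lambda\Delta$.
\end{proof}

For $0\le v<r$ define
\[
\Pi^\alpha_n(v)=\E^\alpha_v[\Phi H^\alpha_n(v)],\qquad \Psi^\alpha(v,r)=\E^\alpha_v[y^\alpha_vH^\alpha_3(v)],
\]
and the $(\mathcal G^\alpha_v)$-martingale
\[
\cN^\alpha(v,r)=\Pi^\alpha_2(0)+\Pi^\alpha_3(0)W^\alpha_v+\int_0^v\!\!\int_0^u\Psi^\alpha(u',r)\,dW^\alpha_{u'}\,dW^\alpha_u .
\]
These variables are $\cF_r$-measurable. We take versions that are jointly measurable in the time parameters.

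\begin{lem}\label{lem:herm}
For $0\le v<r$ and $n\in\{1,2\}$,
\begin{align}
\sum_\alpha\big\|\Pi^\alpha_{n+1}(v)-\E^\alpha_v[y^\alpha_vH^\alpha_n(v)]\big\|_p&\le CM\Lambda\,(r-v)^{(1-n)/2},\label{eq:ha}\\
\sum_\alpha\big\|\Pi^\alpha_2(v)-\cN^\alpha(v,r)\big\|_p&\le CM\Lambda\Big(1+\log_2\frac r{r-v}\Big).\label{eq:hb}
\end{align}
\end{lem}

\begin{proof}
We omit the superscript $\alpha$ except on $\E^\alpha_v$. Write $\bar D_v\Phi=(r-v)^{-1}\int_v^rD_u\Phi\,du$. For $n\ge1$ we claim that
\begin{align}
\Pi_n(v)&=\E^\alpha_v[\bar D_v\Phi\,H_{n-1}(v)],\label{eq:id1}\\
\Pi_n(v)&=\Pi_n(0)+\int_0^v\E^\alpha_u[D_u\Phi\,H_n(u)]\,dW_u+\int_0^v\frac n{r-u}\,\E^\alpha_u\big[(\bar D_u\Phi-D_u\Phi)H_{n-1}(u)\big]\,du .\label{eq:id2}
\end{align}
To check this, first replace $\Phi$ by $\chi\,\mathsf M_r$. Here $\chi$ is bounded and $\mathcal G^\alpha_0$-measurable, and $\mathsf M_t=\exp(\int_0^t\varphi\,dW-\frac12\int_0^t\varphi^2)$ for a deterministic step function $\varphi$. Then $D_u\Phi=\varphi_u\Phi$, and the Cameron--Martin formula gives $\Pi_n(v)=\chi\,\mathsf M_v\bar\varphi_v^{\,n}$ with $\bar\varphi_v=(r-v)^{-1}\int_v^r\varphi$. Both identities follow, the second from $d\bar\varphi_v=(\bar\varphi_v-\varphi_v)(r-v)^{-1}dv$ and the product rule. For fixed $v<r$, all terms are continuous for the norm $(\E\Phi^2+\E\int_0^r|D_u\Phi|^2du)^{1/2}$. The span of these exponentials is dense for that norm, which proves the claim.

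Put $\rho_v=D_v\Phi-y_v$ and $\bar\rho_v=\bar D_v\Phi-y_v$. By \eqref{eq:id1}, the difference in \eqref{eq:ha} is $\E^\alpha_v[\bar\rho_vH_n(v)]$. Since $|\bar\rho_v|\le C(r-v)^{-1/2}\cR(v)$, the conditional H\"older inequality and Lemma~\ref{lem:mall} prove \eqref{eq:ha}.

Next let $U(v)=\Pi_3(v)-\Pi_3(0)-\int_0^v\Psi(u,r)\,dW_u$. From \eqref{eq:id1} and \eqref{eq:id2}, with each $H_n$ evaluated at $u$,
\begin{align}
U(v)&=\int_0^v\E^\alpha_u[\rho_uH_3]\,dW_u+\int_0^v\frac3{r-u}\E^\alpha_u[(\bar\rho_u-\rho_u)H_2]\,du,\label{eq:U}\\
\Pi_2(v)-\cN(v,r)&=\int_0^v\Big(U(u)+\E^\alpha_u[(\rho_u-\bar\rho_u)H_2]\Big)dW_u+\int_0^v\frac2{r-u}\E^\alpha_u[(\bar\rho_u-\rho_u)H_1]\,du .\label{eq:PN}
\end{align}
Let $r_j=2^{-j}r$ and $I_j=[r-r_j,r-r_{j+1}]$. With $s=r-r_j$ and $u\in I_j$ we have $|\bar\rho_u|\le Cr_j^{-1/2}\cR(s)+|y_u-y_s|$. Hence $\int_{I_j}(\rho_u^2+\bar\rho_u^2)\,du\le C\cR(s)^2$. Lemmas~\ref{lem:stein} and~\ref{lem:mall} now give, for $n\le3$,
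\[
\sum_\alpha\Big\|\Big(\int_{I_j}\big(|\E^\alpha_u[\rho_uH_n]|^2+|\E^\alpha_u[\bar\rho_uH_n]|^2\big)\,du\Big)^{1/2}\Big\|_p\le CM\Lambda\,r_j^{1-n/2}.
\]
Use BDG for the stochastic integrals and Cauchy--Schwarz for the others. The supremum over $I_j$ of the increment of \eqref{eq:U}, measured in $L^p$ and summed over $\alpha$, is then at most $CM\Lambda r_j^{-1/2}$. Summing over $I_0,\dots,I_j$ gives
\[
\sum_\alpha\big\|\sup_{I_j}|U|\big\|_p\le CM\Lambda r_j^{-1/2}.
\]
In the same way, each $I_j$ contributes at most $CM\Lambda$ to \eqref{eq:PN}. The interval $[0,v]$ is covered by at most $1+\log_2(r/(r-v))$ of the $I_j$, which proves \eqref{eq:hb}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

Fix $\tau\in(0,T_0]$ and an integer $J\ge1$. For $r\in(0,\tau]$ put
\[
v_j(r)=(r-2^{-j}\tau)_+,\qquad \cN_r=\frac12\sum_\alpha\cN^\alpha(v_J(r),r),\qquad \vartheta_r=\theta_r-\cN_r .
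\]

\emph{Step 1: the critical part.} We show that
\begin{equation}\label{eq:step1}
\Big\|\int_0^\tau\cN_r\,dr\Big\|_p\le CM\Lambda .
\end{equation}
By \eqref{eq:sums}, $\sum_\alpha\|y^\alpha_0\|_p\le C\Lambda$, so \eqref{eq:ha} gives $\sum_\alpha\|\Pi^\alpha_{n+1}(0)\|_p\le CM\Lambda r^{-n/2}$ for $n=1,2$. Since $\Pi_3^\alpha(0)$ is independent of $W^\alpha$, the first two terms of the $\cN^\alpha$ contribute at most $CM\Lambda\int_0^\tau r^{-1/2}dr$.

The function $\Psi^\alpha(v,r)$ is bounded on $\{r-v\ge2^{-J}\tau\}$. By the stochastic Fubini theorem, the third term of $\cN^\alpha$ integrates to
\[
I^\alpha=\int_0^\tau\!\!\int_0^u\psi(v,u)\,dW^\alpha_v\,dW^\alpha_u,\qquad \psi(v,u)=\int_{(u+2^{-J}\tau)\wedge\tau}^\tau\Psi^\alpha(v,r)\,dr .
\]
Hardy's inequality gives, pathwise,
\[
\int_v^\tau\psi(v,u)^2du\le\int_v^\tau\Big(\int_u^\tau|\Psi^\alpha(v,r)|\,dr\Big)^2du\le4\int_v^\tau(r-v)^2\Psi^\alpha(v,r)^2dr .
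\]
Apply BDG twice, the second time to the $L^2(du)$-valued martingale $t\mapsto\int_0^{t\wedge u}\psi(v,u)\,dW^\alpha_v$. We get
\[
\|I^\alpha\|_p\le C\Big\|\Big(\int_0^\tau\!\!\int_0^r(r-v)^2\Psi^\alpha(v,r)^2\,dv\,dr\Big)^{1/2}\Big\|_p .
\]
Since $\Sigma_\alpha(v,X_v)$ is $\mathcal G^\alpha_v$-measurable,
\[
|\Psi^\alpha(v,r)|\le\sup_{t\le1}|\Sigma_\alpha(t,X_t)|_i\ \big|\E^\alpha_v[\nabla F_r(X_r)P_\alpha\,H^\alpha_3(v)]\big|_{i*}.
\]
H\"older's inequality, \eqref{eq:sig} and Lemma~\ref{lem:sq} yield $\|I^\alpha\|_p\le Cc_\alpha(\int_0^\tau\E g_\alpha(r)^2dr)^{1/2}$. By \eqref{eq:sums} and Cauchy--Schwarz, $\sum_\alpha\|I^\alpha\|_p\le C\Lambda$. This proves \eqref{eq:step1}.

\emph{Step 2: the remainder.} Let $j\le J$ and $v=v_j(r)$, so that $r/(r-v)\le2^j$. Each $\cN^\alpha(\cdot,r)$ is a $(\mathcal G^\alpha_v)$-martingale and $\cF_v\subset\mathcal G^\alpha_v$. Hence
\[
\E_v\vartheta_r=\E_v\theta_r-\frac12\sum_\alpha\E_v\cN^\alpha(v,r).
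\]
Lemma~\ref{lem:time}, \eqref{eq:ha} with $n=1$, and \eqref{eq:hb} give
\begin{equation}\label{eq:cond}
\|\E_{v_j(r)}\vartheta_r\|_p\le C(M+K)\Lambda\,(1+j),\qquad 0\le j\le J .
\end{equation}
We also need a crude bound. Let $C_*$ denote constants that may depend on $N$, $x$, $F$ and the system, but not on $J$ or $r$. Because $\nabla^2F$ and $\Sigma_\alpha$ are bounded, we have $|\theta_r|\le C_*$, and
\[
\E^\alpha_v[y^\alpha_vH^\alpha_1(v)]=\E^\alpha_v\big[(\nabla F_r(X_r)-\nabla F_r(X_v))\Sigma_\alpha(v,X_v)H^\alpha_1(v)\big]
\]
has $L^p$ norm at most $C_*$. Lemma~\ref{lem:herm} then shows that $\|\vartheta_r\|_p\le C_*(1+J)$.

Since $v_0(r)=0$, we can write $\vartheta_r=\E\vartheta_r+\sum_{j=0}^J\zeta^j_r$, where
\[
\zeta^j_r=\E_{v_{j+1}(r)}\vartheta_r-\E_{v_j(r)}\vartheta_r\quad(j<J),\qquad \zeta^J_r=\vartheta_r-\E_{v_J(r)}\vartheta_r .
\]
Each $\zeta^j_r$ is $\cF_r$-measurable and satisfies $\E_{v_j(r)}\zeta^j_r=0$. By Lemma~\ref{lem:block} and \eqref{eq:cond},
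\[
\Big\|\int_0^\tau\vartheta_r\,dr\Big\|_p\le C\tau(M+K)\Lambda\sum_{j\ge0}2^{-j/3}(1+j)+C_*2^{-J/3}(1+J).
\]
Add \eqref{eq:step1} and let $J\to\infty$. We conclude that
\begin{equation}\label{eq:L1}
\E\Big|\int_0^\tau\theta_r\,dr\Big|\le C(M+T_0K)\Lambda_i(x).
\end{equation}

\emph{Step 3: closing the estimate.} Now allow any starting time and initial value. By a time shift and the Markov property, \eqref{eq:L1} gives
\begin{equation}\label{eq:bmo}
\E\Big[\Big|\int_t^{t'}\theta_r\,dr\Big|\ \Big|\ \cF_t\Big]\le C(M+T_0K)\Lambda_i(X_t),\qquad 0\le t'-t\le T_0 .
\end{equation}
Apply Lemma~\ref{lem:garsia} on $[s,s+T_0]$, with $\Upsilon=C(M+T_0K)\sup_t\Lambda_i(X^{s,x}_t)$, and then \eqref{eq:incr}. This yields
\[
\Big\|\sup_{t\in[s,s+T_0]}\Big|\int_s^t\cA_rF_r(X^{s,x}_r)\,dr\Big|\Big\|_2\le C(M+T_0K)\Lambda_i(x)
\]
for every $i$ and every $i$-admissible $F$. The components of $B^k/L_1$ are $k$-admissible. Therefore $K\le C_0(M+T_0K)$, with $C_0$ independent of $T_0$, $M$ and $N$. Choose $T_0=\min\{1,1/(2C_0)\}$. Since $K<\infty$, we get $K\le2C_0M$.

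Finally, add \eqref{eq:bmo} over at most $\lceil T/T_0\rceil$ consecutive intervals. This gives
\[
\E\Big[\Big|\int_t^T\theta_r\,dr\Big|\ \Big|\ \cF_t\Big]\le CM\,\E\Big[\sup_{u\le T}\Lambda_i(X_u)\ \Big|\ \cF_t\Big].
\]
Lemma~\ref{lem:garsia} and \eqref{eq:incr} complete the proof.\hfill$\square$

\subsection{The Quadrature Rule}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
Fix $i$ and put $\phi_s(x)=2^{-1/2}f(s,x^i,\mu^x)$, which is $1$-Lipschitz for $|\cdot|_i$. We may assume $\phi_s(0)=0$. Let
\[
Q_t=\int_0^t\big(\phi_s(X_s)-\phi_s(X_{\us})\big)\,ds.
\]
Mollification in $x$ preserves the Lipschitz constant and approximates $\phi$ uniformly. We may therefore assume that $\phi$ is $i$-admissible.

Suppose first that the system is regular. For $u\in[t_{j-1},t_j)$ define $F_u=h^{-1}\int_u^{t_j}\phi_s\,ds$, and let $F_u=0$ outside $[0,T)$. Then $F$ is $i$-admissible. Apply It\^o's formula to $\phi_s(X_\cdot)$ on $[\us,s]$ for each fixed $s$, and use the stochastic Fubini theorem. At every grid point $t$,
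\[
Q_t=h\int_0^t\big(\cA_uF_u+\nabla F_u\,B\big)(X_u)\,du+h\sum_\alpha\int_0^t(\nabla F_u\,\Sigma_\alpha)(X_u)\,dW^\alpha_u .
\]
Between grid points, $|Q_t-Q_{\ut}|\le2h\sup_u|X_u|_i$. Proposition~\ref{prop:key}, BDG and \eqref{eq:incr} give
\begin{equation}\label{eq:Qreg}
\big\|\sup_{t\le T}|Q_t|\big\|_q\le CMh .
\end{equation}

In general, extend the coefficients to $t\in\R$ by their values at $0$ and $T$. Replace $S^k$ by $\hat S^k(t,x)=h^{-1}\int_t^{t+h}S^k(u,x)\,du$. This preserves \eqref{eq:lip}, up to the value of $L_1$, and \ref{H3} gives
\[
|\hat S^k-S^k|\le Ch^\nu\Lambda_k,\qquad |\partial_t\hat S^k|\le Ch^{\nu-1}\Lambda_k .
\]
By \eqref{eq:hilb}, BDG and Gr\"onwall's lemma, the new solution $\hat X$ satisfies $\|\sup_t|X_t-\hat X_t|_i\|_q\le Ch^\nu$. The replacement thus changes $\|\sup_t|Q_t|\|_q$ by at most $Ch^\nu$.

Next compose the coefficients with the map that projects each particle onto the ball of radius $1/\varepsilon$. This map is $1$-Lipschitz for every $|\cdot|_k$. Then mollify in $(t,x)$ at scale $\varepsilon\le1$. The resulting system is regular, with $M=Ch^{\nu-1}$ and with $L_1$ increased by at most an absolute factor. As $\varepsilon\to0$, its coefficients converge to those of $\hat X$ for almost every $t$ and all $x$, with uniform Lipschitz and growth bounds. For fixed $N$ and $h$, its solution therefore converges to $\hat X$ in $L^q(\Omega;C([0,T];\X))$. So \eqref{eq:Qreg} holds for $\hat X$ with $Mh=Ch^\nu$.
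\end{proof}

\subsection{Rate of Convergence of the Scheme}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We split the diffusion error as in \cite{GLL}, which makes a Lipschitz condition on $\nabla\Sigma_\alpha\Sigma_{\alpha'}$ unnecessary. Write
\begin{align*}
X_t-Y_t={}&\int_0^t\big(B(\xi_s,X_{\us})-B(\xi_s,Y_{\us})\big)ds+\sum_\alpha\int_0^t\big(\Sigma_\alpha(s,X_s)-\Sigma_\alpha(s,Y_s)\big)dW^\alpha_s\\
&+R^1_t+R^2_t+R^3_t,
\end{align*}
where
\begin{gather*}
R^1_t=\int_0^t\big(B(s,X_s)-B(s,X_{\us})\big)ds,\qquad R^2_t=\int_0^t\big(B(s,X_{\us})-B(\xi_s,X_{\us})\big)ds,\\
R^3_t=\sum_\alpha\int_0^t\big(\Sigma_\alpha(s,Y_s)-\tilde\Sigma_\alpha(s)\big)dW^\alpha_s .
\end{gather*}
By \eqref{eq:hilb}, BDG and Gr\"onwall's lemma, $\|\sup_t|X_t-Y_t|_i\|_q$ is at most a constant times the sum of the corresponding norms of $R^1$, $R^2$ and $R^3$. Since $q\ge2$ and $\sum_kw^i_k=2$, Minkowski's inequality reduces these norms to the $L^q$ norms of $\sup_t|R^{\cdot,k}_t|$, for each block $k$ separately.

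Theorem~\ref{thm:quad}, applied to the components of $b/L$, bounds $R^1$ by $Ch^\nu$.

The integrand of the $k$-th block of $R^2$ is at most $Ch^\gamma\sup_u\Lambda_k(X_u)$. In case (D) this gives the bound $Ch^\gamma$. In case (R), the increments of $R^2$ over the steps are, given $X$, independent and centred. The discrete BDG inequality bounds $R^2$ on the grid by $Ch^\gamma(\sum_jh_j^2)^{1/2}\le Ch^{\gamma+1/2}$. An incomplete step adds $Ch^{\gamma+1}$.

For $R^3$, put $\beta'=\min\{\beta,\bar p/q-1\}$. By \eqref{eq:chain}, \ref{H4} and \eqref{eq:lip},
\[
|S^k(t,x+z)-S^k(t,x)-\nabla S^k(t,x)z|\le C\min\{|z|_k^{1+\beta},|z|_k\}\le C|z|_k^{1+\beta'} .
\]
The $k$-th block of the integrand of $R^3$ is therefore bounded by
\[
C\big\{h^\nu\Lambda_k(Y_s)+|Y_s-Y_{\us}-Z_s|_k+|Z_s|_k^{1+\beta'}\big\}.
\]
Since $(1+\beta')q\le\bar p$, Lemma~\ref{lem:Y} and BDG bound $R^3$ by $C(h^\nu+h^{(1+\beta')/2})$. Finally, $(1+\beta')/2=\min\{(1+\beta)/2,\bar p/(2q)\}$.
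\end{proof}

\subsection{Optimality of the Rate}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use the conditioning argument of Clark and Cameron \cite{CC}. In this proof superscripts denote coordinates. Let $\varepsilon=1/(2n)$ and consider
\[
dX^1_t=0,\qquad dX^2_t=X^1_t\,dW^1_t,\qquad dX^3_t=g(t,X^2_t)\,dW^2_t,\qquad X_0^2=X_0^3=0,
\]
with one of the following choices:
\begin{itemize}
\item[(a)] $X_0^1=1$ and $g(t,x)=\varepsilon^{(1+\beta)/2}\cos(x/\sqrt\varepsilon)$;
\item[(b)] $X_0^1=1$ and $g(t,x)=\varepsilon^\nu\cos(t/\varepsilon)$;
\item[(c)] $g(t,x)=\cos x$, and $X_0^1=\varepsilon^{-1/2}$ with probability $\varepsilon^{\bar p/2}$, $X_0^1=0$ otherwise.
\end{itemize}
Each choice satisfies \ref{H1}--\ref{H4} with an absolute constant $L$.

Reveal $X_0$, the auxiliary randomness and the whole path of $W^1$. The remaining information consists of $\int dW^2$ and $\int W^1dW^2$ over each step, since the other double integrals are functions of these and of $W^1$. Conditionally, these integrals and $X^3_1$ are jointly Gaussian. The conditional variance of $X^3_1$ given all this information is thus
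\[
\mathsf V=\sum_{j=1}^n\min_{a,a'\in\R}\int_{t_{j-1}}^{t_j}|g(t,X^2_t)-a-a'W^1_t|^2dt ,
\]
and $\E|X_1-\hat X|^q\ge\E\mathsf V^{q/2}$.

Because $\sum_j\lfloor h_j/\varepsilon\rfloor\ge n$, there are $n$ non-overlapping intervals of length $\varepsilon$, each contained in a step. Minimising separately on these intervals can only decrease $\mathsf V$. The functions
\[
z\mapsto\E\min_{a,a'}\int_0^1|\cos(z+W^1_t)-a-a'W^1_t|^2dt,\qquad z\mapsto\E\min_{a,a'}\int_0^1|\cos(z+t)-a-a'W^1_t|^2dt
\]
are continuous, periodic and positive, so both are at least some $c_0>0$. Brownian scaling gives $\E\mathsf V\ge c_0\varepsilon^{1+\beta}/2$ in case (a) and $\E\mathsf V\ge c_0\varepsilon^{2\nu}/2$ in case (b). In case (c) it gives $\E[\mathsf V\mid X_0^1\neq0]\ge c_0/2$. By Jensen's inequality, the error is at least $\sqrt{c_0/2}$ times $\varepsilon^{(1+\beta)/2}$, $\varepsilon^\nu$ and $\varepsilon^{\bar p/(2q)}$ respectively. Choose the case with the smallest exponent.
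\end{proof}

\appendix
\section{Auxiliary Results}

We use the notation of Section~\ref{sec:proof}; in particular $p=3/2$. The first lemma is a form of Garsia's lemma \cite{Garsia}.

\begin{lem}\label{lem:garsia}
Let $(G_t)_{t\in[0,\tau]}$ be bounded, continuous and adapted, with $G_0=0$. Suppose that $\Upsilon\ge0$ and $\E[|G_\tau-G_t|\mid\cF_t]\le\E[\Upsilon\mid\cF_t]$ for all $t$. Then $\|\sup_t|G_t|\|_q\le C_q\|\Upsilon\|_q$ for $q\ge2$.
\end{lem}

\begin{proof}
The hypothesis extends to stopping times by discrete approximation from above. Let $G^*=\sup_t|G_t|$ and $\tau_\lambda=\inf\{t:|G_t|\ge\lambda\}\wedge\tau$. Then $\{G^*\ge\lambda\}\in\cF_{\tau_\lambda}\subset\cF_{\tau_{2\lambda}}$, so
\[
\lambda\,\mathbb P(G^*\ge2\lambda)\le\E\big[(|G_\tau-G_{\tau_\lambda}|+|G_\tau-G_{\tau_{2\lambda}}|)1_{\{G^*\ge\lambda\}}\big]\le2\E[\Upsilon1_{\{G^*\ge\lambda\}}].
\]
Multiply by $\lambda^{q-2}$, integrate over $\lambda>0$, and apply H\"older's inequality.
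\end{proof}

The next lemma is a variant of Stein's inequality for conditional expectations \cite{Stein}.

\begin{lem}\label{lem:stein}
Let $I\subset[0,r-\Delta]$ be an interval, where $\Delta>0$. Let $(\rho_v)_{v\in I}$ be a measurable process with $R=(\int_I\rho_v^2dv)^{1/2}\in L^p$. Then
\[
\Big\|\Big(\int_I|\E^\alpha_v[\rho_vH^\alpha_n(v)]|^2dv\Big)^{1/2}\Big\|_p\le C_n\Delta^{-n/2}\|R\|_p .
\]
\end{lem}

\begin{proof}
Let $R^*=\sup_v\E^\alpha_vR$. Two applications of Cauchy--Schwarz give, for almost every $v$ and with $0/0=0$,
\[
|\E^\alpha_v[\rho_vH^\alpha_n(v)]|^2\le\E^\alpha_v[\rho_v^2R^{-1/2}]\ \E^\alpha_v[R^{1/2}H^\alpha_n(v)^2]\le C_n\Delta^{-n}(R^*)^{1/2}\,\E^\alpha_v[\rho_v^2R^{-1/2}].
\]
By H\"older's inequality, the norm in the statement is at most $C_n\Delta^{-n/2}\|R^*\|_p^{1/4}(\E R^{3/2})^{1/2}$. Doob's inequality finishes the proof.
\end{proof}

\begin{lem}\label{lem:sq}
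If $A$ is a square-integrable random variable with values in a finite-dimensional Hilbert space, then
\[
\int_0^r(r-v)^2\,\E\big|\E^\alpha_v[AH^\alpha_3(v)]\big|^2dv\le72\,\E|A|^2 .
\]
\end{lem}

\begin{proof}
Write $\E^\alpha_rA=\E^\alpha_0A+\int_0^rz_u\,dW^\alpha_u$. We have
\[
H^\alpha_3(v)=3(r-v)^{-3}\int_v^r\He_2(W^\alpha_u-W^\alpha_v,u-v)\,dW^\alpha_u .
\]
The integrand is independent of $\mathcal G^\alpha_v$ and has $L^2$ norm $\sqrt2(u-v)$. The It\^o isometry and the conditional Cauchy--Schwarz inequality give
\[
(r-v)\big\|\E^\alpha_v[AH^\alpha_3(v)]\big\|_2\le\frac{3\sqrt2}{r-v}\int_v^r\|z_u\|_2\,du .
\]
Now use Hardy's inequality and $\int_0^r\|z_u\|_2^2du\le\E|A|^2$.
\end{proof}

\begin{lem}\label{lem:block}
Let $(\zeta_r)_{r\in[0,\tau]}$ be measurable and adapted, with $\E_{(r-2^{-j}\tau)_+}\zeta_r=0$ for all $r$. Then
\[
\Big\|\int_0^\tau\zeta_r\,dr\Big\|_p\le C\tau2^{-j/3}\sup_r\|\zeta_r\|_p .
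\]
\end{lem}

\begin{proof}
Cut $[0,\tau]$ into $2^j$ equal intervals. The integrals over the even-numbered intervals form a martingale difference sequence, and so do those over the odd-numbered intervals. For such a sequence $(d_m)$, Burkholder's inequality and $p\le2$ give $\|\sum_md_m\|_p\le C(\sum_m\|d_m\|_p^p)^{1/p}$. The right-hand side is at most $C2^{2j/3}\cdot2^{-j}\tau\sup_r\|\zeta_r\|_p$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Alt} R. Altmeyer, Approximation of occupation time functionals, \emph{Bernoulli} 27 (2021). arXiv:1706.03418.
\bibitem{AC} R. Altmeyer and J. Chorowski, Estimation error for occupation time functionals of stationary Markov processes, \emph{Stochastic Process. Appl.} 128 (2018). arXiv:1610.05225.
\bibitem{BRRS} J. Bao, C. Reisinger, P. Ren and W. Stockinger, First-order convergence of Milstein schemes for McKean--Vlasov equations and interacting particle systems, \emph{Proc. R. Soc. A} 477 (2021). arXiv:2004.03325.
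\bibitem{BR} X. Bardina and C. Rovira, On It\^o's formula for elliptic diffusion processes, \emph{Bernoulli} 13 (2007). arXiv:0709.0627.
\bibitem{BC} P. B\'enilan and M. G. Crandall, Regularizing effects of homogeneous evolution equations, in \emph{Contributions to Analysis and Geometry}, Johns Hopkins Univ. Press, 1981.
\bibitem{Biswas} S. Biswas, A randomized Milstein scheme for SDEs with superlinear drift coefficient, arXiv:2601.09437 (2026).
\bibitem{BKNRR} S. Biswas, C. Kumar, Neelima, G. dos Reis and C. Reisinger, An explicit Milstein-type scheme for interacting particle systems and McKean--Vlasov SDEs with common noise and non-differentiable drift coefficients, \emph{Ann. Appl. Probab.} 34 (2024). arXiv:2208.10052.
\bibitem{BDG} O. Butkovsky, K. Dareiotis and M. Gerencs\'er, Approximation of SDEs: a stochastic sewing approach, \emph{Probab. Theory Related Fields} 181 (2021), 975--1034.
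\bibitem{CD} R. Carmona and F. Delarue, \emph{Probabilistic Theory of Mean Field Games with Applications}, Vols. I and II, Springer, 2018.
\bibitem{CC} J. M. C. Clark and R. J. Cameron, The maximum rate of convergence of discrete approximations for stochastic differential equations, in \emph{Stochastic Differential Systems}, Lecture Notes in Control and Inform. Sci. 25, Springer, 1980.
\bibitem{FPS} H. F\"ollmer, P. Protter and A. N. Shiryayev, Quadratic covariation and an extension of It\^o's formula, \emph{Bernoulli} 1 (1995).
\bibitem{Garsia} A. M. Garsia, \emph{Martingale Inequalities: Seminar Notes on Recent Progress}, Benjamin, 1973.
\bibitem{GLL} M. Gerencs\'er, G. Lampl and C. Ling, The Milstein scheme for singular SDEs with H\"older continuous drift, arXiv:2305.16004 (2023).
\bibitem{KW} R. Kruse and Y. Wu, A randomized Milstein method for stochastic differential equations with non-differentiable drift coefficients, \emph{Discrete Contin. Dyn. Syst. Ser. B} 24 (2019). arXiv:1706.09964.
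\bibitem{KN} C. Kumar and Neelima, On explicit Milstein-type scheme for McKean--Vlasov stochastic differential equations with super-linear drift coefficient, \emph{Electron. J. Probab.} 26 (2021).
\bibitem{KNRS} C. Kumar, Neelima, C. Reisinger and W. Stockinger, Well-posedness and tamed schemes for McKean--Vlasov equations with common noise, \emph{Ann. Appl. Probab.} 32 (2022).
\bibitem{Le} K. L\^e, A stochastic sewing lemma and applications, \emph{Electron. J. Probab.} 25 (2020).
\bibitem{LZ} T. J. Lyons and W. A. Zheng, A crossing estimate for the canonical process on a Dirichlet space and a tightness result, \emph{Ast\'erisque} 157--158 (1988).
\bibitem{Novak} E. Novak, \emph{Deterministic and Stochastic Error Bounds in Numerical Analysis}, Lecture Notes in Math. 1349, Springer, 1988.
\bibitem{Nualart} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.
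\bibitem{Stein} E. M. Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Princeton Univ. Press, 1970.
\bibitem{Wang} S. Wang, A projected drift-randomized Milstein method for SDEs with non-differentiable and super-linear drift coefficients, arXiv:2607.15934 (2026).
\bibitem{XR} Y. Xiong and V. Rao, Wasserstein bounds for Euler and randomized midpoint Langevin sampling with noisy gradients, arXiv:2610.37858 (2026).
\end{thebibliography}

\end{document}
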